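\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\hA}{\widehat{\mathrm{A}}}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Spin}{Spin}
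\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A local formula for $\eta$-invariants and $\eta$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\eta$-invariant of a closed spin manifold with positive scalar curvature and a nonzero Killing field is local: as a real number, it is a finite sum of residues of explicit integrals of characteristic forms. Nothing is assumed about the orbit types or the fixed point set. The formula also holds for equivariant $\eta$-invariants, for Bismut-Cheeger $\eta$-forms modulo exact forms, and, with no curvature assumption, for circle actions of odd type whose orbits have been shrunk. It comes from an analogue for $\eta$-invariants of the Atiyah-Hirzebruch vanishing theorem. We also show that all positive scalar curvature metrics invariant under a given nontrivial circle action have the same Kreck-Stolz invariant.
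\end{abstract}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS1} is the boundary term in their index theorem. It measures the asymmetry of the spectrum of a Dirac operator, and unlike the index it is not the integral of a universal local expression. Its variation is local only up to the jumps caused by eigenvalues crossing zero, so most methods compute it modulo integers. Geometric applications, such as the Kreck-Stolz invariant of a metric of positive scalar curvature \cite{KS}, need the real number.

When a compact Lie group acts, Donnelly's equivariant $\eta$-invariant \cite{D} is a function on the group, with singularities where the fixed point set jumps. Goette \cite{Go00} described the singularity at the identity for locally free actions. Liu and Ma \cite{LM22} showed that the singular part is locally computable for every action, at every group element, and for the $\eta$-forms of Bismut and Cheeger \cite{BC} as well. They used this to prove a localization formula for circle actions \cite{LM20}, recently extended to tori and to families \cite{LM26}. It expresses the equivariant $\eta$-invariant through $\eta$-invariants of the fixed point set, up to a rational function with integer coefficients. Thus two global quantities remain: the $\eta$-invariants of the fixed point set, and the rational function, which is not identified.

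Exact values are known in more special situations. Zhang \cite{Zh} and Goette \cite{Go14} computed adiabatic limits for circle bundles and Seifert fibrations; see \cite{RS} for dimension three. Kreck and Stolz \cite{KS} and Goodman \cite{Gd} treated free circle actions with positive scalar curvature by extending the metric over a disc bundle. Savale \cite{Sa} treated circle bundles over Fano manifolds, and Goette \cite{Go09} studied homogeneous spaces. In all these cases the orbit space is a manifold or an orbifold.

We show here that under positive scalar curvature the singularities found by Liu and Ma determine the whole $\eta$-invariant, for an arbitrary action. Let $X$ be a closed connected odd-dimensional spin manifold of positive scalar curvature, with Dirac operator $D$. Suppose that $X$ has a nonzero Killing field. Then a circle acts nontrivially and isometrically on $X$, and after passing to a double cover of the circle it acts on the spinors. Let $K$ be its generator of period $2\pi$, and let $\vartheta$ be the $1$-form dual to the vector field $K^X$. We prove that
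\begin{equation}\label{eq:intro}
\eta(D)=\sum_{0\le\theta<2\pi}\Res_{z=0}\left[\cot\frac{\theta+z}{2}\int_{X^{e^{\theta K}}}\frac{\vartheta}{d\vartheta-2i\pi z|K^X|^2}\,\hA_{e^{\theta K},zK}(TX,\nabla^{TX})\right].
\end{equation}
Here $\hA_{h,zK}$ is the equivariant $\hA$-form, and the fixed point sets are oriented as in \cite[Proposition 6.14]{BGV}. Only finitely many $\theta$ contribute. The right-hand side contains no spectral quantity and no undetermined integer.

We now describe the general setting. Let $X$ be a closed connected oriented Riemannian manifold of dimension $n$, and let $\mE$ be a Hermitian Clifford module with Clifford connection $\nabla^\mE$ and Dirac operator $D$. Let a torus $T$ act nontrivially on $X$ and lift to $\mE$, preserving all these data. Fix $K\in\mathrm{Lie}(T)$ such that $e^{2\pi K}=e$ and the zero set of $K^X$ is the fixed point set $X^T$. Such a $K$ exists, since there are finitely many isotropy groups. For $g\in T$ and $t=e^{i\theta}\in S^1$ we write
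\[
gt:=ge^{\theta K}.
\]

Two self-adjoint endomorphisms of $\mE$ enter our hypotheses. The first is the curvature term of the Lichnerowicz formula,
\begin{equation}
\mH=\frac H4+\frac12R^{\mE/\mS}(e_i,e_j)c(e_i)c(e_j),
\end{equation}
where $H$ is the scalar curvature and $R^{\mE/\mS}$ the twisting curvature. The second is the moment $\mu$ of the twisting connection with respect to $K$, defined in \eqref{eq:moment}. For the spinor bundle of an equivariant spin structure, $\mH=H/4$ and $\mu=0$.

For $h\in T$ and small $z\neq0$, the comparison term of \cite{LM22} is
\begin{equation}\label{eq:M}
\mM_h(z)=-\sum_{j\ge0}\int_{X^h}\frac{\vartheta\,(d\vartheta)^j}{(2i\pi z|K^X|^2)^{j+1}}\;\hA_{h,zK}(TX,\nabla^{TX})\ch_{h,zK}(\mE/\mS,\nabla^\mE).
\end{equation}
The components of $X^h$ on which $K^X$ vanishes identically are omitted. The integrals converge, and $\mM_h$ is meromorphic near $z=0$ (see Theorem \ref{thm:LM}). For $g\in T$, put
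\begin{equation}\label{eq:I}
\mI_g=\sum_{0\le\theta<2\pi}\Res_{z=0}\frac{i\,\mM_{ge^{\theta K}}(z)}{e^{i(\theta+z)}-1}.
\end{equation}
This sum is finite, because $X^{gt}=X^T$ for all but finitely many $t$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n$ be odd. Assume that $0\le\mu\le1$ and $\mH\ge0$ on $X$, and that $\mH>0$ at some point. Then $D$ is invertible, and for every $g\in T$:

a) $\frac12\eta_g(D)=\mI_g$;

b) outside a finite subset of $S^1$, the function $t\mapsto\eta_{gt}(D)$ agrees with a rational function which has poles only on $S^1$, vanishes at $0$ and is bounded at $\infty$. If $\mu=0$, it vanishes at $\infty$ too.
\end{thm}

For $\mu=0$, part b) is the secondary form of the theorem of Atiyah and Hirzebruch \cite{AH}. The equivariant index vanishes at $0$ and $\infty$ and has no poles, so it is zero. The equivariant $\eta$-invariant vanishes at $0$ and $\infty$ and has locally computable poles, so it is local.

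Next let $W\to B$ be a fibration of closed manifolds with connected fiber $X$, of either parity. Assume that $T$ acts along the fibers, nontrivially on each of them, and preserves a horizontal distribution and a metric on $TX$. Let $\mE$ be the spinor bundle of an equivariant spin$^c$ structure on $TX$, twisted by an equivariant Hermitian bundle, with invariant connections. Choose $K$ as above with zero set $W^T$, extend $\vartheta$ by zero on horizontal vectors, and form $\mH$ fiberwise. Then \eqref{eq:M} and \eqref{eq:I}, with integration along the fibers, define differential forms on $B$.

\begin{thm}\label{thm:family}
If $0\le\mu\le1$ and $\mH>0$ on $W$, then for every $g\in T$ the equivariant Bismut-Cheeger $\eta$-form satisfies
\[
\tilde\eta_g=\mI_g\quad\text{in }\Omega^\bullet(B,\C)/d\Omega^\bullet(B,\C).
\]
\end{thm}

Positivity of the curvature can be replaced by shortness of the orbits. Return to a single manifold, and consider the Cheeger deformation \cite{Ch},
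\begin{equation}\label{eq:cheeger}
g^{TX}_\var=g^{TX}-\frac{\vartheta\otimes\vartheta}{\var^2+|K^X|^2},\qquad\var>0.
\end{equation}
Keeping the twisting connection fixed, we obtain a Dirac operator $D^\var$ and a residue sum $\mI_g^\var$.

\begin{thm}\label{thm:short}
Let $n$ be odd and assume that $0<\mu<1$ on $X$. For all sufficiently small $\var$, the operator $D^\var$ is invertible and $\frac12\eta_g(D^\var)=\mI_g^\var$ for every $g\in T$.
\end{thm}

This applies to any invariant metric on a spin manifold with a circle action of odd type, that is, one which does not lift to the spin structure (Lemma \ref{lem:lift}). It is an exact counterpart of the adiabatic limit formulas cited above, in which fixed points are allowed.

The same estimates show that an invariant metric of positive scalar curvature carries no secondary information beyond what the action already contains.

\begin{thm}\label{thm:KS}
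Let $X$ be a closed connected odd-dimensional spin manifold with a nontrivial circle action.

a) If the action extends to a compact connected spin manifold $Z$ with boundary $X$, then the APS index of the Dirac operator on $Z$ vanishes for every invariant metric which is a product near $X$ and has positive scalar curvature on $X$.

b) All invariant metrics of positive scalar curvature on $X$ have the same Dirac $\rho$-invariants for all flat unitary bundles, and the same Kreck-Stolz invariant whenever it is defined.
\end{thm}

\begin{rem}
Without positivity, Theorem \ref{thm:general} computes the reduced $\eta$-invariant as $\mI_g$ minus an explicit equivariant spectral flow. This correction is nonzero in general, as Berger spheres show (Section \ref{s:berger}). The correction is constant along paths of invariant metrics with invertible Dirac operator. By conformal invariance of the kernel, \eqref{eq:intro} therefore holds for every invariant metric in a conformal class of positive Yamabe type.
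\end{rem}

\begin{rem}
Formula \eqref{eq:intro} covers all non-flat spin manifolds of nonnegative sectional curvature with a continuous symmetry, and all spin Sasaki-Einstein manifolds. Invariant metrics of positive scalar curvature also exist for every effective action of a nonabelian compact connected group \cite{LY}, and for every circle action with a fixed component of codimension two \cite{Wie}. Every element of a compact connected group lies in a torus, so Theorem \ref{thm:main} computes $\eta_g$ on the whole identity component of the spin isometry group.
\end{rem}

The proof uses the deformation $D-i\tau c(K^X)$, introduced by Witten \cite{Wi} in his approach to the Atiyah-Hirzebruch theorem and developed by Taubes \cite{Ta}. Its square is given by Bismut's Lichnerowicz formula \cite{Bi85}, which is used in \cite{LM22} for small values of the parameter. We use it for large imaginary values, where it shows that half of the weight spaces carry no spectral flow. The main step is then to control the $\eta$-invariant of the deformed operator at $t=\infty$. For fixed point free actions we multiply by a Koszul complex, as in \cite{ASe,LM20}, and keep track of its weights. The fixed points are removed by a bordism in the manner of Conner and Floyd \cite{CF}. Finally the comparison formula of \cite{LM22} and the residue theorem give the answer.

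Section \ref{s1} collects the known results that we need. Section \ref{s2} contains the estimates for the deformed operator. In Section \ref{s3} we state the general residue formula and deduce it, together with Theorem \ref{thm:main}, from an intermediate result, which is proved in Section \ref{s4}. Theorems \ref{thm:family} and \ref{thm:short} are proved in Section \ref{s5}. Section \ref{s6} contains the proof of Theorem \ref{thm:KS} and an example.

\medskip
\textbf{Notation}: Repeated indices are summed, and $\{e_i\}$ is a local oriented orthonormal frame. We identify an element of the representation ring $R(T)$ with its character. The letters $c,C$ denote positive constants that do not depend on the deformation parameters. Equivariant characteristic forms are normalized as in \cite[\S\S1.3, 2.1]{LM22}.

\section{Equivariant $\eta$-invariants}\label{s1}

This section fixes conventions. Section \ref{s11} deals with Clifford modules and moments, Section \ref{s12} with spectral flow and Donnelly's theorem, and Section \ref{s13} with the comparison formula.

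\subsection{Clifford modules and moments}\label{s11}

We take $c(e_i)c(e_j)+c(e_j)c(e_i)=-2\delta_{ij}$. For odd $n$ we require $i^{(n+1)/2}c(e_1)\cdots c(e_n)=1$ on $\mE$. Put
\[
G_n=\Spin(n)\times_{\{\pm1\}}\mathrm U(r).
\]
A Hermitian Clifford module of rank $2^{\lfloor n/2\rfloor}r$, graded by chirality if $n$ is even, is the same as a lift of the oriented frame bundle to a principal $G_n$-bundle $P$. A Clifford connection consists of the Levi-Civita connection and a connection on $P/\Spin(n)$, which we call the twisting connection.

The torus acts on sections by $(h.s)(x)=h(s(h^{-1}x))$, and $e^{\theta K}$ acts as $\exp(-\theta\mL_K)$. Put $\mN=i\mL_K$. A section has \emph{weight} $k$ if $\mN s=ks$; then $e^{\theta K}$ acts on it by $t^k$. Set
\[
m^{TX}=\nabla^{TX}_\cdot K^X,\qquad m^\mS=\tfrac14\la m^{TX}e_i,e_j\ra c(e_i)c(e_j),
\]
and define $\mu$ by
\begin{equation}\label{eq:moment}
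\nabla^\mE_{K^X}=-i\mN+m^\mS+i\mu.
\end{equation}
Then $\mu$ is self-adjoint, commutes with Clifford multiplication, and depends only on the twisting connection. In the notation of \cite[\S2.1]{LM22}, $i\mu=m^{\mE/\mS}(K)$.

\begin{lemma}\label{lem:lift}
Let $S^1$ act isometrically on $X$, and let $\mE$ be a Clifford module with $R^{\mE/\mS}=0$. Then the action has a lift to $\mE$ for which $\mu$ is parallel and $0\le\mu<1$. For the spinor bundle, $\mu=0$ if the action lifts to the spin structure, and $\mu=\frac12$ otherwise.
\end{lemma}
\begin{proof}
The flow of $\mL^0=\nabla^\mE_{K^X}-m^\mS$ covers the action and preserves the metric and Clifford multiplication. It preserves $\nabla^\mE$, because $R^{\mE/\mS}=0$ and $\nabla^{TX}m^{TX}+i_{K^X}R^{TX}=0$. Hence $\exp(-2\pi\mL^0)$ is a parallel unitary automorphism commuting with Clifford multiplication. Write it as $e^{-2i\pi\mu}$ with $0\le\mu<1$, and put $\mL_K=\mL^0-i\mu$. For the spinor bundle the automorphism is $\pm1$.
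\end{proof}

\subsection{Spectral flow and Donnelly's theorem}\label{s12}

For a $T$-invariant self-adjoint operator $A$ of Dirac type and $h\in T$, put
\[
\eta_h(A)=\int_0^{\infty}\tr\big[hAe^{-uA^2}\big]\frac{du}{\sqrt{\pi u}},\qquad
\bar\eta_h(A)=\tfrac12\big(\eta_h(A)+\tr|_{\Ker A}[h]\big).
\]
We use this when $A$ is the Dirac operator of a Clifford connection, or when $h$ has no fixed point. In both cases the integral converges. When the base is a point, the $\eta$-form $\tilde\eta_h$ is $\frac12\eta_h(D)$.

A smooth path $A_v$, $a\le v\le b$, has an equivariant spectral flow $\spf\in R(T)$, which counts eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$. If all $A_v$ are invertible on the sections of weight $k$, then $\spf$ has no part of weight $k$, so the Laurent polynomial $\spf(gt)$ has no term $t^k$. We need the identity
\begin{equation}\label{eq:var}
\bar\eta_h(A_b)-\bar\eta_h(A_a)=\spf(h)
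\end{equation}
in two cases:
\begin{enumerate}
\item[(i)] $h$ has no fixed point;
\item[(ii)] $A_v$ is the Dirac operator of $\nabla^\mE+iv\alpha$, where $\alpha$ is an invariant real $1$-form whose pull-back to $X^h$ vanishes.
\end{enumerate}
Both follow from the usual variation formula (\cite[\S7]{APS3}, \cite{Fa}). It expresses the difference of the two sides through the constant term of $\sqrt u\tr[h\dot A_ve^{-uA_v^2}]$ as $u\to0$. In case (i) this trace is exponentially small. In case (ii) the constant term is an integral over $X^h$ which has $\alpha$ as a factor.

Let $Z$ be a compact even-dimensional $T$-manifold with an equivariant Clifford module $\mE_Z$, all data being products near the boundary. Donnelly's theorem \cite{D} reads
\begin{equation}\label{eq:donnelly}
\Ind_h(D^Z)=\int_{Z^h}\hA_h(TZ)\ch_h(\mE_Z/\mS)-\bar\eta_h(D^{\partial Z}),
\end{equation}
where $\Ind$ is the APS index and the integrand is the Chern-Weil form.

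\begin{lemma}\label{lem:fixed}
Assume that the zero set of $K^Z$ is $Z^T$ and has empty interior. The function
\[
t\longmapsto\int_{Z^T}\hA_{gt}(TZ)\ch_{gt}(\mE_Z/\mS)
\]
is rational, with poles in $S^1\cup\{0,\infty\}$. If $\mu\le k$ on $Z^T$ for an integer $k$, it is $\mO(t^{k-1})$ at $\infty$. If $\mu\ge0$ on $Z^T$, it is $\mO(t)$ at $0$. The same holds in odd dimensions when $\hA_{gt}$ is replaced by its Chern-Simons transgression between two invariant Euclidean connections.
\end{lemma}
\begin{proof}
On a component of $Z^T$, choose the complex structure of the normal bundle so that its characters $\chi_j$, listed with multiplicity, satisfy $\chi_j(e^{\theta K})=t^{m_j}$ with $m_j>0$. Let $x_j$ be the corresponding Chern roots, and let $\mu_\nu$ be the eigenvalues of $\mu$. The integrand has the form
\[
\prod_j\big(1-\chi_j(g)^{-1}t^{-m_j}e^{-x_j}\big)^{-1}\sum_\nu a_\nu\,t^{\mu_\nu-\frac12\sum_jm_j},
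\]
where the forms $a_\nu$ do not depend on $t$ and the exponents are integers. Each term has order at most $\mu_\nu-\frac12\sum m_j<\mu_\nu$ at $\infty$, and vanishes to order at least $\mu_\nu+\frac12\sum m_j>\mu_\nu$ at $0$. For the transgression, apply this to the product with $[0,1]$.
\end{proof}

\subsection{The comparison formula}\label{s13}

We use the following result of Liu and Ma \cite[Theorems 0.1, 0.2, Proposition 3.2 and Remark 3.4]{LM22}. It holds for a fibration as in the introduction, with any equivariant Clifford module, provided that the fiberwise kernels form a vector bundle. This condition is empty when $B$ is a point.

\begin{thm}[Liu-Ma]\label{thm:LM}
Let $h\in T$. The integrals \eqref{eq:M} converge and define a meromorphic function of $z$ near $0$, with values in $\Omega^\bullet(B,\C)$. The infinitesimal $\eta$-form $\tilde\eta_{h,zK}$ is holomorphic near $z=0$ and equals $\tilde\eta_h$ at $z=0$. For small real $z\ne0$, modulo exact forms,
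\begin{equation}\label{eq:comp}
\tilde\eta_{he^{zK}}=\tilde\eta_{h,zK}-\mM_h(z).
\end{equation}
\end{thm}

\section{A deformation of the Dirac operator}\label{s2}

In this section $X$ has dimension of either parity and may be disconnected. It is closed, or has cylindrical ends on which all data are translation invariant. We assume that the zero set $X^T$ of $K^X$ has empty interior.

\subsection{A Lichnerowicz formula}

For $\tau\in\R$, put
\[
D_\tau=D-i\tau c(K^X),\qquad\nabla^\tau=\nabla^\mE+i\tau\vartheta.
\]
Note the signs: $D_\tau$ is the Dirac operator of the Clifford connection $\nabla^{-\tau}$. The second identity below is Bismut's formula (\cite{Bi85}, \cite[Proposition 5.18]{LM22}) for an imaginary parameter.

\begin{lemma}
We have
\begin{align}
D_\tau^2&=D^2+\tau^2|K^X|^2+2\tau(\mN-\mu-im^\mS),\label{eq:L1}\\
D_\tau^2&=(\nabla^\tau)^*\nabla^\tau+\mH+4\tau(\mN-\mu).\label{eq:L2}
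\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:moment},
\[
Dc(K^X)+c(K^X)D=4m^\mS-2\nabla^\mE_{K^X}=2m^\mS+2i(\mN-\mu),
\]
which gives \eqref{eq:L1}. Since $K^X$ is divergence free,
\begin{align*}
(\nabla^\tau)^*\nabla^\tau&=(\nabla^\mE)^*\nabla^\mE-2i\tau\nabla^\mE_{K^X}+\tau^2|K^X|^2\\
&=(\nabla^\mE)^*\nabla^\mE+\tau^2|K^X|^2-2\tau(\mN-\mu+im^\mS).
\end{align*}
Subtract this from \eqref{eq:L1} and use $D^2=(\nabla^\mE)^*\nabla^\mE+\mH$.
\end{proof}

\subsection{A lower bound for large $\tau$}

\begin{lemma}\label{lem:large}
Let $k$ be an integer such that $\mu\le k$ on $X^T$. There exist $c,\tau_0>0$ such that for $\tau\ge\tau_0$ and every compactly supported smooth section $s$ with weights $\ge k$,
\begin{equation}\label{eq:large}
\|D_\tau s\|^2\ge c\tau\|s\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau\ge1$. By \eqref{eq:L1},
\begin{equation}\label{eq:conc}
\tau\big\||K^X|s\big\|^2\le\tau^{-1}\|D_\tau s\|^2+C\|s\|^2.
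\end{equation}

Put $\omega_{ij}=d\vartheta(e_i,e_j)$ and $|d\vartheta|^2=\sum\omega_{ij}^2$. Integration by parts gives
\[
\int_X\omega_{ij}\la\nabla^\tau_{e_i}s,\nabla^\tau_{e_j}s\ra
=\frac12\int_X\omega_{ij}\big\la\big(R^\mE(e_i,e_j)+i\tau\omega_{ij}\big)s,s\big\ra
-\int_X(\nabla_{e_j}d\vartheta)(e_i,e_j)\la\nabla^\tau_{e_i}s,s\ra.
\]
Hence $\|\nabla^\tau s\|^2\ge c_1\tau\||d\vartheta|s\|^2-C\|s\|^2$ for some $c_1>0$.

A Killing field which vanishes to first order at a point vanishes on the whole component. Therefore $|K^X|^2+|d\vartheta|^2\ge c_2>0$. By compactness and the hypothesis, $\mu-k\le\frac18c_1c_2+C|K^X|^2$ on $X$. Inserting these three inequalities into \eqref{eq:L2}, we get
\[
\|D_\tau s\|^2\ge\tfrac12c_1c_2\,\tau\|s\|^2-C\|s\|^2-C\tau\big\||K^X|s\big\|^2.
\]
Now \eqref{eq:conc} gives \eqref{eq:large} for large $\tau$.
\end{proof}

Replacing $K$ by $-K$ changes the signs of $\mN$, $\mu$ and $\tau$, and replaces $t$ by $t^{-1}$. So if $\mu\ge0$ on $X^T$, the same bound holds for $D_{-\tau}$ on the sections with weights $\le0$.

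\section{The residue formula}\label{s3}

In this section $X$ is closed, connected and odd-dimensional. We state the general formula, and prove it and Theorem \ref{thm:main} with the help of one intermediate result.

\subsection{Statement}

Assume that $0\le\mu\le1$ on $X^T$; there is no condition if $X^T$ is empty. Let $\spf_k(\tau)\in R(T)$ be the part of weight $k$ of the spectral flow of the path $D_{v\tau}$, $0\le v\le1$. By Lemma \ref{lem:large}, the finite sum
\begin{equation}
\SF=\sum_{k\ge1}\spf_k(\tau)+\sum_{k\le0}\spf_k(-\tau)\in R(T)
\end{equation}
is independent of $\tau$ for large $\tau$.

\begin{defn}
A function on $S^1$ is \emph{admissible} if, outside a finite set, it agrees with a rational function which has poles only on $S^1$, vanishes at $0$ and is bounded at $\infty$.
\end{defn}

\begin{thm}\label{thm:general}
If $0\le\mu\le1$ on $X^T$, then for every $g\in T$ the function $t\mapsto\bar\eta_{gt}(D)+\SF(gt)$ is admissible, and
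\begin{equation}\label{eq:general}
\bar\eta_g(D)=\mI_g-\SF(g).
\end{equation}
In particular $\bar\eta(D)\equiv\mI_e$ modulo integers.
\end{thm}

\subsection{Two intermediate results}

The proof of the next theorem is postponed to Section \ref{s4}.

\begin{thm}\label{thm:growth}
Let $k$ be an integer such that $\mu\le k$ on $X^T$. For all large $\tau$ and all $g\in T$, the function $t\mapsto\bar\eta_{gt}(D_\tau)$ agrees outside a finite set with a rational function which has poles only in $S^1\cup\{0,\infty\}$ and is $\mO(t^{k-1})$ at $\infty$.
\end{thm}

We state the residue argument for families, since it is needed again in Section \ref{s5}.

\begin{lemma}\label{lem:res}
In the setting of Theorem \ref{thm:LM}, let $\lambda$ be a continuous linear functional on $\Omega^\bullet(B,\C)$ which vanishes on exact forms, and let $p$ be a Laurent polynomial. If $t\mapsto\lambda(\tilde\eta_{gt})+p(t)$ is admissible, then
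\[
\lambda(\tilde\eta_g)+p(1)=\lambda(\mI_g).
\]
\end{lemma}
\begin{proof}
Let $\varphi$ be the rational function in question. For $0\le\theta<2\pi$, the function
\[
u_\theta(z)=\lambda(\tilde\eta_{ge^{\theta K},zK})+p(e^{i(\theta+z)})
\]
is holomorphic near $0$. By \eqref{eq:comp},
\begin{equation}\label{eq:germ}
\varphi(e^{i(\theta+z)})=u_\theta(z)-\lambda\big(\mM_{ge^{\theta K}}(z)\big)
\end{equation}
for small real $z\neq0$, and hence as meromorphic germs. The differential
\[
\frac{\varphi(t)\,dt}{t(t-1)}=\frac{i\varphi(e^{i(\theta+z)})\,dz}{e^{i(\theta+z)}-1}
\]
is regular at $t=0$ and $t=\infty$, so its residues on $S^1$ add up to zero. The terms $u_\theta$ contribute only for $\theta=0$, where they give $u_0(0)=\lambda(\tilde\eta_g)+p(1)$. The remaining terms give $-\lambda(\mI_g)$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:general}}

Take $\tau$ large. If $X^{gt}=X^T$, then $\vartheta$ vanishes along $X^{gt}$, and \eqref{eq:var} gives
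\begin{equation}\label{eq:flow}
\bar\eta_{gt}(D_{\pm\tau})=\bar\eta_{gt}(D)+\sum_k\spf_k(\pm\tau)(g)\,t^k.
\end{equation}
Put $\varphi(t)=\bar\eta_{gt}(D)+\SF(gt)$. By \eqref{eq:flow}, $\varphi$ differs from $\bar\eta_{gt}(D_\tau)$ by a Laurent polynomial involving only exponents $\le0$. By Theorem \ref{thm:growth} with $k=1$, it is rational, has no poles in $\C^*\setminus S^1$, and is bounded at $\infty$.

Similarly, $\varphi$ differs from $\bar\eta_{gt}(D_{-\tau})$ by a polynomial involving only exponents $\ge1$. Theorem \ref{thm:growth} for $-K$ and $k=0$ shows that $\varphi$ vanishes at $0$. Thus $\varphi$ is admissible. Lemma \ref{lem:res}, with $B$ a point and $p(t)=\frac12\tr|_{\Ker D}[gt]+\SF(gt)$, gives \eqref{eq:general}.\qed

\subsection{A proof of Theorem \ref{thm:main}}

Let $s$ have weight $k$, and assume either $k\ge1$ and $\tau\ge0$, or $k\le0$ and $\tau\le0$. Then $\tau(k-\mu)\ge0$, so \eqref{eq:L2} gives
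\begin{equation}\label{eq:pos}
\|D_\tau s\|^2\ge\|\nabla^\tau s\|^2+\int_X\la\mH s,s\ra.
\end{equation}
If $D_\tau s=0$, then $s$ is $\nabla^\tau$-parallel and vanishes where $\mH>0$, so $s=0$. Hence $D$ is invertible and $\SF=0$. Theorem \ref{thm:general} now gives a) and the first assertion of b).

If $\mu=0$, then \eqref{eq:pos} also holds for $k=0$ and $\tau\ge0$. So $\spf_k(\tau)=0$ for all $k\ge0$ and $\tau\geq0$. By \eqref{eq:flow} and Theorem \ref{thm:growth} with $k=0$, the rational function vanishes at $\infty$.\qed

\begin{rem}
When $\mu=0$, the residue theorem also applies to $\varphi(t)\,dt/t$. By \eqref{eq:germ}, it gives
\[
\sum_{0\le\theta<2\pi}\Res_{z=0}\mM_{ge^{\theta K}}(z)=0.
\]
This is an obstruction to invariant positive scalar curvature, of the kind found by Lott \cite{Lo} and Wiemeler \cite{Wie}. Since $i/(e^{iw}-1)=\frac12\cot\frac w2-\frac i2$, it also turns Theorem \ref{thm:main} a) into \eqref{eq:intro}.
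\end{rem}

\section{A proof of Theorem \ref{thm:growth}}\label{s4}

Section \ref{s41} treats actions without fixed points. In Section \ref{s42} we remove the fixed points by a bordism, and in Section \ref{s43} we conclude.

\subsection{Actions without fixed points}\label{s41}

\begin{lemma}\label{lem:wave}
Let $A$ be a $T$-invariant self-adjoint operator of Dirac type on a closed manifold. Let $h\in T$ move every point by a distance at least $\delta>0$. Let $\psi$ be a smooth odd function with $\psi(+\infty)=1$, such that the Fourier transform of $\psi'$ lies in $C_c^\infty(-\delta,\delta)$. Then
\[
\eta_h(A)=\tr\big[h\,(\sgn-\psi)(A)\big].
\]
\end{lemma}
\begin{proof}
The function $\sgn-\psi$ decreases rapidly, so the trace exists. By definition, $\eta_h(A)$ is the limit of $\tr[h(\sgn A-\erf(\sqrt uA))]$ as $u\to0$. So we must show that $\tr[hF_u(A)]\to0$ for the Schwartz function $F_u(y)=\psi(y)-\erf(\sqrt u\,y)$.

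Choose $\beta\in C_c^\infty(-\delta,\delta)$ equal to $1$ on an interval about $0$ which contains the support of $\widehat{\psi'}$. By finite propagation speed, the part $\beta\widehat F_u$ contributes nothing to the trace. The other part $(1-\beta)\widehat F_u$ is a constant multiple of $(1-\beta(x))x^{-1}e^{-x^2/4u}$, which tends to zero in the Schwartz space.
\end{proof}

\begin{lemma}\label{lem:free}
Theorem \ref{thm:growth} holds for every integer $k$ if $K^X$ has no zeros. Here $X$ need not be connected.
\end{lemma}
\begin{proof}
For each $x\in X$ the isotropy group $T_x$ does not contain the circle generated by $K$. So some character $\chi$ of $T/T_x$ satisfies $\chi(e^{\theta K})=t^N$ with $N>0$. By averaging, we find a smooth function $f$ with $f(hy)=\chi(h)f(y)$ and $f(x)\ne0$. By compactness, finitely many such functions form a nowhere vanishing equivariant map
\[
\sigma:X\to V=\bigoplus_j\C_{\chi_j},\qquad\chi_j(e^{\theta K})=t^{N_j},\quad N_j>0.
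\]
Put $d=\sum_jN_j$ and $a=\min|\sigma|^2>0$.

Let $\gamma$ be the parity operator of the exterior algebra $\Lambda V$, and put $\hat c(\sigma)=\sigma\wedge+(\sigma\wedge)^*$. On $\mE\otimes\Lambda V$, consider the invariant operators
\[
A_v=D_\tau\otimes\gamma+v\,1\otimes\hat c(\sigma),\qquad v\ge0.
\]
The anticommutator of the two summands is $v\,c(e_i)\otimes\gamma\hat c(e_i\sigma)$, which does not depend on $\tau$. Hence
\begin{equation}\label{eq:koszul}
A_v^2\ge D_\tau^2\otimes1+\tfrac a2v^2-C,
\end{equation}
with $C$ independent of $\tau$ and $v$.

All weights of $\Lambda V$ are at most $d$. So a section of $\mE\otimes\Lambda V$ with weights $\ge k+d$ has components in $\mE$ with weights $\ge k$. By Lemma \ref{lem:large} and \eqref{eq:koszul}, for $\tau$ large, every $A_v$ with $v\ge0$ is invertible on the sections with weights $\ge k+d$. Fix such a $\tau$, and fix $v_1$ such that $A_v$ is invertible for all $v\ge v_1$.

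Let $h=gt$ have no fixed point; this excludes finitely many $t$. By \eqref{eq:var}, $\bar\eta_h(A_v)$ is constant for $v\ge v_1$. By \eqref{eq:koszul} and the min-max principle, the trace norm of $(\sgn-\psi)(A_v)$ tends to zero as $v\to\infty$. So by Lemma \ref{lem:wave} the constant is zero. Let $\spf$ be the spectral flow from $A_0$ to $A_{v_1}$. Applying \eqref{eq:var} again, we obtain
\begin{equation}\label{eq:poly}
\eta_{gt}(D_\tau)\prod_j\big(1-\chi_j(g)t^{N_j}\big)=\eta_{gt}(A_0)=-2\spf(gt)-\tr|_{\Ker A_0}[gt].
\end{equation}

The right-hand side of \eqref{eq:poly} is a Laurent polynomial of degree less than $k+d$. The product on the left has degree $d$, and its zeros lie on $S^1$. So $\eta_{gt}(D_\tau)$ is rational, has no poles in $\C^*\setminus S^1$, and is $\mO(t^{k-1})$ at $\infty$. Since $\Ker D_\tau$ has weights less than $k$, the same is true of $\bar\eta_{gt}(D_\tau)$.
\end{proof}

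\subsection{Removing the fixed points}\label{s42}

\begin{lemma}\label{lem:bord}
There exist an integer $m\ge1$ and a compact even-dimensional $T$-manifold $Z$, with an invariant metric and an equivariant Clifford module with connection, all products near the boundary, such that:
\begin{enumerate}
\item[(a)] $\partial Z$ is the disjoint union of $m$ copies of $X$, with the given data, and a manifold $X'$ on which the vector field of $K$ has no zeros;
\item[(b)] the zero set of $K^Z$ is $Z^T$ and has empty interior;
\item[(c)] every eigenvalue of $\mu$ on $Z^T$ is an eigenvalue of $\mu$ on $X^T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the $G_n$-bundle of $\mE$. Let $F$ be a component of $X^T$, of dimension $\ell$ and codimension $2q>0$; thus $\ell$ is odd. The torus acts on the fibers of $P|_F$ through a homomorphism $\rho:T\to G_n$, which is well defined up to conjugacy. We may assume that $\rho$ takes values in the subgroup $G_{2q}$ acting on the last $2q$ coordinates.

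For $p\ge0$, let $C_p$ be the centralizer of $\rho(T)$ in $G_{p+2q}$. As the centralizer of a torus in a compact connected group, it is connected. It preserves the splitting $\R^p\oplus\R^{2q}$ and maps onto $\mathrm{SO}(p)$, and $C_p$ is the preimage of $\mathrm{SO}(p)$ in $C_{p+1}$. The points $u\in P|_F$ with $hu=u\rho(h)$ for all $h\in T$ form a principal $C_\ell$-bundle. It gives $F$ a tangential structure for the fibration $BC_\infty\to B\mathrm{SO}$.

By the Pontryagin-Thom construction and the Thom isomorphism, the bordism group of such structures in dimension $\ell$ is rationally $H_\ell(BC_\infty,\Q)$. The classifying space of a compact connected group has rational homology only in even degrees, so this group is zero. Hence there is an $m$, which we take to be the same for all $F$, such that $m$ copies of $F$ bound a compact manifold $F'$ with a $C_{\ell+1}$-structure $P'$.

Put $N'=P'\times_{C_{\ell+1}}\R^{2q}$. The torus acts through $\rho$ on $N'$ and on $P'\times_{C_{\ell+1}}G_{n+1}$. The pull-back of the latter bundle is an equivariant $G_{n+1}$-structure on the disc bundle $\mathbb D(N')$. An equivariant bundle over a disc bundle is determined by its restriction to the zero section. So over $\partial F'$ this structure is isomorphic to the stabilization of the one on $m$ copies of a tubular neighborhood of $F$.

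Attach all the $\mathbb D(N')$ to $mX\times[0,1]$ along these tubular neighborhoods in $mX\times\{1\}$, and smooth the corners. Call the result $Z$. The new boundary $X'$ is the union of the complement of the tubular neighborhoods and the sphere bundles of the $N'$, so $K$ has no zeros on it. The fixed point set of $Z$ consists of the $F'$ with collars attached. Along it the torus acts through the same homomorphisms $\rho$, which gives (b) and (c). Finally, extend the metric and the twisting connection by an invariant partition of unity.
\end{proof}

\subsection{End of the proof}\label{s43}

Let $\widehat Z$ be $Z$ with cylindrical ends attached. By Lemma \ref{lem:bord} (b), (c), Lemma \ref{lem:large} applies to $\widehat Z$ and to $\partial Z$. Take $\tau$ so large that \eqref{eq:large} holds on both, and that Lemma \ref{lem:free} applies to $X'$.

The operator $D^Z_\tau$ is the Dirac operator of $\nabla^{-\tau}$, and its boundary operator is $D_\tau^{\partial Z}$. The latter is invertible on the weights $\ge k$. So in these weights the kernel and cokernel of the APS problem consist of exponentially decaying solutions on $\widehat Z$ \cite[\S3]{APS1}. By \eqref{eq:large} and a cutoff argument, these solutions vanish. Therefore $\Ind_{gt}(D^Z_\tau)$ is a Laurent polynomial of degree less than $k$.

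For all but finitely many $t$ we have $Z^{gt}=Z^T$, and $\vartheta$ vanishes along this set. Donnelly's theorem \eqref{eq:donnelly} then gives
\[
m\,\bar\eta_{gt}(D_\tau)=\int_{Z^T}\hA_{gt}(TZ)\ch_{gt}(\mE_Z/\mS)-\Ind_{gt}(D_\tau^Z)-\bar\eta_{gt}(D^{X'}_\tau).
\]
By Lemmas \ref{lem:fixed} and \ref{lem:free}, each term on the right is rational, has no poles in $\C^*\setminus S^1$, and is $\mO(t^{k-1})$ at $\infty$. This proves Theorem \ref{thm:growth}.\qed

\section{Families and short orbits}\label{s5}

We deduce Theorems \ref{thm:family} and \ref{thm:short} from the results of Section \ref{s3}.

\subsection{A proof of Theorem \ref{thm:family}}

Since $\mH>0$, the fiberwise Dirac operators are invertible, and Theorem \ref{thm:LM} applies. Let $M$ be a closed connected Riemannian spin manifold such that $n+\dim M$ is odd, and let $f:M\to B$ be smooth. The functional
\[
\lambda(\beta)=\int_M\hA(TM,\nabla^{TM})\,f^*\beta
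\]
vanishes on exact forms. We first show that $\lambda(\tilde\eta_g)=\lambda(\mI_g)$.

Give $Y=f^*W$ the metric $\var^{-2}g^{TM}\oplus g^{TX}$, the induced spin$^c$ structure and the pulled back twisting connection. The moment on $Y$ is the pull-back of $\mu$. As $\var\to0$, the scalar curvature of $Y$ and the Clifford contraction of the twisting curvature converge uniformly to their fiberwise values. So for small $\var$, Theorem \ref{thm:main} applies to $Y$. In particular its Dirac operator $D^Y$ is invertible for all small $\var$, and $t\mapsto\eta_{gt}(D^Y)$ is admissible.

We now use the main theorem of Liu \cite{L17}, the equivariant form of the Bismut-Cheeger formula \cite{BC}. When the fiberwise operators and the operators $D^Y$ for all small $\var$ are invertible, as here, it states that for $h\in T$ and small $\var$,
\begin{equation}\label{eq:liu}
\tfrac12\eta_h(D^Y)=\pm\lambda(\tilde\eta_h)-\int_{Y^h}\widetilde{\hA}_h\big(TY,\nabla^{TY},\nabla^{TM}\oplus\nabla^{TX}\big)\ch_h(\mE/\mS).
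\end{equation}
Here $\widetilde{\hA}_h$ is the Chern-Simons transgression, and the sign depends only on orientation conventions. For $h=gt$ the last term is admissible by Lemma \ref{lem:fixed}. Hence $t\mapsto\lambda(\tilde\eta_{gt})$ is admissible, and Lemma \ref{lem:res} gives $\lambda(\tilde\eta_g)=\lambda(\mI_g)$.

Put $\beta=\tilde\eta_g-\mI_g$. Its components $\beta_j$ have degrees $j\equiv n+1$ modulo $2$. Suppose by induction that those of degree less than $j$ are exact. Since $\hA(TM,\nabla^{TM})$ is closed, we get $\int_Mf^*\beta_j=\lambda(\beta)=0$ whenever $\dim M=j$. For $j=0$ this says that $\beta_0=0$. For $j>0$, taking small spheres shows that $\beta_j$ is closed. By Serre's theorem, $H_j(B,\Q)$ is spanned by images of stably framed manifolds, which are spin. So all periods of $\beta_j$ vanish, and $\beta_j$ is exact.\qed

\subsection{A proof of Theorem \ref{thm:short}}

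The moment $\mu$ does not depend on $\var$. Choose $\kappa>0$ with $\kappa\le\mu\le1-\kappa$. By Theorem \ref{thm:general}, it suffices to prove that for small $\var$ the operator $D^\var_\tau$ is injective on the sections of weight $k$, when $k\ge1$, $\tau\ge0$, and when $k\le0$, $\tau\le0$. Fix such $k$ and $\tau$, and a section $s$ of weight $k$. A subscript $\var$ refers to the metric \eqref{eq:cheeger}; all other norms refer to $g^{TX}$.

By \eqref{eq:L2},
\begin{equation}\label{eq:short}
\|D_\tau^\var s\|_\var^2=\int_X\Big(|\nabla^\tau s|_\var^2+4\tau\la(k-\mu)s,s\ra+\la\mH_\var s,s\ra\Big)dv_\var.
\end{equation}
The first two terms of the integrand are nonnegative. We show that the integrand is bounded below by a positive multiple of $|s|^2$.

\emph{Step 1: curvature.} The manifold $(X,g_\var^{TX})$ is the Riemannian quotient of $(X\times S^1,g^{TX}\oplus\var^2d\theta^2)$ by the Killing field $K^X-\partial_\theta$, whose squared length is $\var^2+|K^X|^2$. Projection to $TX$ shortens horizontal vectors in one direction only, by the factor $\var(\var^2+|K^X|^2)^{-1/2}$. O'Neill's formula therefore gives
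\[
H_\var\ge-C+\frac34\,\frac{\var^2|d\vartheta|^2}{(\var^2+|K^X|^2)^2}.
\]
A $g_\var^{TX}$-orthonormal frame adapted to $K^X$ has one vector of $g^{TX}$-length $\mO(\var^{-1})$, and the others have length one. So the twisting curvature contributes $\mO(\var^{-1})$, and
\begin{equation}\label{eq:Heps}
\mH_\var\ge-\frac C\var+\frac3{16}\,\frac{\var^2|d\vartheta|^2}{(\var^2+|K^X|^2)^2}.
\end{equation}

\emph{Step 2: away from the fixed points.} We have
\[
\vartheta_\var=\frac{\var^2\vartheta}{\var^2+|K^X|^2},\qquad|K^X|_\var^2=\frac{\var^2|K^X|^2}{\var^2+|K^X|^2}\le\var^2.
\]
Let $\Lambda\ge1$, and consider the region $|K^X|\ge\Lambda\var$, where $|K^X|_\var\ge\var/\sqrt2$. On the orthogonal complement of $K^X$, the form $d\vartheta_\var$ equals $\var^2(\var^2+|K^X|^2)^{-1}d\vartheta=\mO(\Lambda^{-2})$. Its remaining components are those of
\[
\frac{i_{K^X}d\vartheta_\var}{|K^X|_\var}=-\frac{\var^4\,d|K^X|^2}{|K^X|_\var(\var^2+|K^X|^2)^2}=\mO(\Lambda^{-3}).
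\]
So we can fix $\Lambda$, independently of $\var$, such that $|m_\var^\mS|\le\kappa/2$ in this region.

Put $a=k-\mu$, $b=-im_\var^\mS$ and $x=\tau|K^X|_\var^2$. Then $a$ and $b$ are commuting self-adjoint endomorphisms, and \eqref{eq:moment} gives $\nabla^\tau_{K^X}s=i(x-a+b)s$. Since $|a|\ge\kappa$, $|b|\le\kappa/2$ and $xa\ge0$,
\[
(x-a+b)^2+4xa=(a-b)^2+x^2+2x(a+b)\ge\kappa^2/4.
\]
Thus the first two terms in \eqref{eq:short} add up to at least $\kappa^2|s|^2/4\var^2$. By \eqref{eq:Heps}, this dominates the negative part of $\mH_\var$ when $\var$ is small.

\emph{Step 3: near the fixed points.} In the region $|K^X|\le\Lambda\var$, the function $|d\vartheta|$ has a positive lower bound for small $\var$, because $|K^X|^2+|d\vartheta|^2$ has one on $X$. By \eqref{eq:Heps}, $\mH_\var\ge c\var^{-2}-C\var^{-1}>0$ there.

The smallness required of $\var$ does not depend on $k$ or $\tau$, so the theorem follows.\qed

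\section{Invariant metrics of positive scalar curvature}\label{s6}

In this section $T=S^1$. We prove a vanishing theorem for families of manifolds with boundary, deduce Theorem \ref{thm:KS}, and test the main formula on an example.

\subsection{A vanishing theorem}

\begin{thm}\label{thm:index}
Consider a family, over a compact base $B$, of compact connected even-dimensional manifolds $Z$ with boundary, with a nontrivial circle action on each fiber. Let the fibers carry invariant metrics and equivariant Clifford modules with connections, all products near the boundary. If $0\le\mu\le1$ on $Z$ and $\mH>0$ along $\partial Z$, then the APS index of the family vanishes in $K^0_{S^1}(B)$.
\end{thm}
\begin{proof}
The boundary operators are invertible, so the index is that of $D^+:H^1\to L^2$ on the manifolds with cylindrical ends. Split these spaces into the parts with weights $\ge1$ and with weights $\le0$.

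On the first part, for $\tau\ge0$, formula \eqref{eq:L2} gives $\|D_\tau s\|\ge c\|s\|$ for all $s$ supported on the ends. So $D_\tau^+$, $\tau\ge0$, is a norm continuous homotopy of Fredholm families. By Lemma \ref{lem:large}, whose constants are uniform over $B$, the family is invertible for large $\tau$. On the second part, argue in the same way with $\tau\le0$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:KS}}

Part a) follows from Lemma \ref{lem:lift} and Theorem \ref{thm:index}.

For b), let $g_0^{TX}$ and $g_1^{TX}$ be invariant metrics of positive scalar curvature. Join them by an invariant metric on $Z=X\times[0,1]$ which is a product near the boundary. By Lemma \ref{lem:lift} and Theorem \ref{thm:index}, the APS index on $Z$ vanishes for the Dirac operator $D$, and also for its twist $D_E$ by any flat unitary bundle $E$.

By the APS theorem, the two values of $\rho_E=\bar\eta(D_E)-\mathrm{rk}(E)\,\bar\eta(D)$ differ, up to sign, by $\Ind(D_E)-\mathrm{rk}(E)\Ind(D)=0$. If $n\equiv3$ modulo $4$ and the real Pontryagin classes of $X$ vanish, the Kreck-Stolz invariant is defined. Its two values differ, up to sign, by $\Ind(D)=0$; see \cite[Proposition 2.13]{KS}.\qed

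\begin{rem}
Here are two consequences.

1) The round metric on $S^{4j-1}$, $j\ge2$, has Kreck-Stolz invariant zero. So a metric of positive scalar curvature on this sphere with nonzero invariant is not preserved by any nontrivial linear circle action, or by any conjugate of one.

2) If the action is semifree and has a fixed point, then all $\rho_E$ vanish for every invariant metric of positive scalar curvature. Indeed, the orbits are null-homotopic, so parallel transport lifts the action to $E$ with zero moment. Only $\theta=0$ contributes to $\mI_e$, and twisting by $E$ multiplies this contribution by $\mathrm{rk}(E)$.
\end{rem}

\subsection{Berger spheres}\label{s:berger}

Let $X=S^3$ with the Hopf action and connection form $\alpha$, oriented so that $\int_X\alpha\,d\alpha=4\pi^2$. Consider the metric $g^{S^2}+\ell^2\alpha^2$, where $g^{S^2}$ has curvature $4$. Its scalar curvature is $8-2\ell^2$. The horizontal sectional curvature is $4-3\ell^2$, and $m^{TX}$ is $\ell^2$ times the horizontal complex structure. Modulo $2$-forms divisible by $\alpha$,
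\[
\hA_{e,zK}=1+\frac{\ell^4z^2}{24}-\frac{i(4-3\ell^2)\ell^2z}{48\pi}\,d\alpha+\mO(z^3).
\]
By \eqref{eq:M},
\[
\mM_e(z)=\int_X\Big(\frac{\alpha\,d\alpha}{4\pi^2z^2}-\frac{\alpha}{2i\pi z}\Big)\hA_{e,zK}=\frac1{z^2}+\frac{2\ell^2-\ell^4}{12}+\mO(z^2).
\]
Since $i/(e^{iz}-1)=z^{-1}-\frac i2-\frac z{12}+\mO(z^3)$, we find $\mI_e=-\frac1{12}(\ell^2-1)^2$. For $\ell<2$, Theorem \ref{thm:main} therefore gives
\[
\eta(D)=-\tfrac16(\ell^2-1)^2.
\]
This is the value that Hitchin \cite[\S3.1]{Hi} obtained from the full spectrum. In his computation, eigenvalues first cross zero at $\ell=4$, and $\eta(D)$ jumps there, while $\mI_e$ is a polynomial in $\ell$. So the term $\SF$ in Theorem \ref{thm:general} can be nonzero, and the positivity assumption in Theorem \ref{thm:main} cannot be omitted.

\end{document}
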